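\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\ord}{ord}
\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\title{A short proof of explicit bounds on the least primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent
McGown and Trudgian proved a general criterion for bounding the least primitive root $g(p)$ of a prime $p$. We give a short proof of a slightly stronger criterion. It needs no machine computation and quotes no explicit estimates. We also show that their bound $g(p)<2r\,2^{r\omega(p-1)}p^{\frac14+\frac1{4r}}$, which they proved for $p\geq 10^{56}$, holds for every odd prime.
\end{abstract}

\section{Introduction}\label{intro}

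For an odd prime $p$, write $g(p)$ for the smallest positive integer that generates $\F_p^*$, and write $\omega=\omega(p-1)$ for the number of primes dividing $p-1$. Hua \cite{Hua} proved that $g(p)<2^{\omega+1}p^{1/2}$, and Burgess \cite{Burgess62} that $g(p)\ll p^{1/4+\eps}$. McGown and Trudgian \cite{MT} made Burgess' bound explicit without losing a power of $\log p$. They obtained the following result for $r\geq 2$ and $p\geq 10^{56}$. The case $r=1$ is Hua's bound.

\begin{theorem}\label{T:1}
Every odd prime $p$ satisfies
\[
  g(p)<2r\,2^{r\omega}\,p^{\frac14+\frac1{4r}}\qquad(r=1,2,3,\dots).
\]
\end{theorem}

The main theorem of their paper \cite[Theorem 3]{MT} is a criterion which converts any bound for the moments of short character sums into a bound for $g(p)$. Our purpose is to give a simpler proof of this criterion, which is contained in Theorem~\ref{T:3} below. We keep their strategy, which goes back to Burgess \cite{Burgess57}: if $g(p)$ is large, then many short character sums are large, and this contradicts the moment bound.

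The proof in \cite{MT} applies H\"older's inequality over a union of intervals around Farey fractions. It therefore needs both an upper and a lower bound for the number of integers in these intervals. Those bounds rest on explicit estimates for M\"obius sums due to Trevi\~no, Ramar\'e and Cipu, together with computational checks. We make three changes.
\begin{enumerate}
\item We use the sieve at each point separately and then apply Minkowski's inequality. No upper bound for the count is needed, and the resulting loss in the criterion disappears.
\item We count arithmetic progressions in place of Farey intervals. The lower bound comes from an exact identity whose remainder can be estimated trivially.
\item We write the sieve as a single product, from which its constant can be read off.
\end{enumerate}

To deduce their form of Theorem~\ref{T:1}, McGown and Trudgian first show that $g(p)<p^{1/2}$ for $p\geq 10^{56}$, by a numerical case analysis on $\omega$. We replace this step by the case $r=1$ of the theorem itself, and that is what removes the restriction on $p$. We neither use nor revisit the two numerical corollaries in \cite{MT}.

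We know of no other proof of the criterion. Bagger \cite{Bagger} has applied it to show that Grosswald's conjectured inequality $g(p)<\sqrt p-2$ holds for $p>1.77\cdot 10^{54}$. On the way he lowers the constant $2r=4$ to $2.839$ when $r=2$ and $10^{47}<p<10^{56}$. Kerr, Punch and Trudgian \cite{KPT} have removed the logarithm from the Burgess inequality itself. This leads to bounds shaped like Theorem~\ref{T:1}, but with much larger constants. They also discuss the stronger asymptotic estimates that follow from the zero-free half-plane announced in \cite{OAI}, of which we make no use.

Our argument gives the sieved bound \cite[Theorem 2]{MT} for all odd primes as well. Fix an even divisor $e$ of $p-1$, and list as $p_1,\dots,p_s$ those prime factors of $p-1$ that are coprime to $e$. Put
\begin{equation}\label{E:K}
  \delta=1-\sum_{i=1}^s\frac1{p_i},\qquad
  K=\left(2+\frac{s-1}{\delta}\right)2^{\omega-s}.
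\end{equation}
We always assume that $\delta>0$, so that $K\geq 2$. The choice $e=p-1$ gives $K=2^\omega$, and hence Theorem~\ref{T:1} is a special case of the next result.

\begin{theorem}\label{T:2}
For every odd prime $p$, every choice of $e$ with $\delta>0$, and every integer $r\geq 1$,
\[
  g(p)<2r\,K^r\,p^{\frac14+\frac1{4r}}.
\]
\end{theorem}

The notation (\ref{E:K}) is in force throughout. All characters are Dirichlet characters modulo $p$, and $\chi_0$ is the principal one. As usual, $\phi$ and $\mu$ are the functions of Euler and M\"obius, and $\{y\}=y-\lfloor y\rfloor$.

The tools are assembled in \S\ref{prep}. The criterion is proved in \S\ref{main}, and Theorem~\ref{T:2} is deduced from it in \S\ref{cons}.

\section{Preparations}\label{prep}

For positive integers $h$ and $r$, put
\[
  T_\chi(x)=\sum_{n=0}^{h-1}\chi(x+n),\qquad
  S_\chi(p,h,r)=\sum_{x\in\F_p}|T_\chi(x)|^{2r}.
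\]
Call $x\in\F_p$ \emph{barren} if, for some $q\in\F_p^*$, none of
\[
  qx,\quad q(x+1),\quad\dots,\quad q(x+h-1)
\]
is zero or a primitive root. Let $N(h)$ be the number of barren residues. We bound $N(h)$ from below in \S\ref{progressions} and from above in \S\ref{sieve}. These two subsections are all that the main theorem needs. The estimate in \S\ref{moment} is used only in \S\ref{cons}.

\subsection{A character sum estimate}\label{moment}

We quote one deep result, Weil's bound \cite[Theorem 11.23]{IK}. It states that if $\chi$ has order $d>1$, and if $F\in\F_p[x]$ is monic, has $m$ distinct roots and is not a $d$-th power, then
\begin{equation}\label{E:weil}
  \Bigl|\sum_{x\in\F_p}\chi(F(x))\Bigr|\leq (m-1)p^{1/2}.
\end{equation}
Proposition~\ref{P:moment} below is due to Trevi\~no \cite{Trevino}; see also \cite[Proposition 1]{MT}. We include a proof which replaces his combinatorial count by a moment of a random walk. Such models for short character sums are standard (see, e.g., \cite{Lamzouri}), and the convexity argument in the lemma is that of Hoeffding \cite{Hoeffding}.

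Write $D_r=(2r)!/(2^rr!)=1\cdot3\cdots(2r-1)$, with $D_0=1$.

\begin{lemma}\label{L:walk}
Let $d\geq2$, and let $\xi_0,\xi_1,\dots$ be independent and uniformly distributed on the $d$-th roots of unity. Then $\E|\xi_0+\dots+\xi_{h-1}|^{2r}\leq D_rh^r$ for all integers $h\geq1$ and $r\geq0$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=1$ being clear. For a fixed complex number $w$, the variable $t=\operatorname{Re}(\overline w\xi_h)$ has mean zero and lies in $[-|w|,|w|]$. On this interval $|w+\xi_h|^{2r}=(|w|^2+1+2t)^r$ is a convex function of $t$. Bounding it by its chord gives
\[
  \E|w+\xi_h|^{2r}\leq\frac{(|w|+1)^{2r}+(|w|-1)^{2r}}2=\sum_{j=0}^r\binom{2r}{2j}|w|^{2j}.
\]
Take $w=\xi_0+\dots+\xi_{h-1}$ and average. Since $\binom{2r}{2j}D_jD_{r-j}=D_r\binom rj$ and $D_{r-j}\geq1$, the inductive hypothesis gives
\[
  \E|\xi_0+\dots+\xi_h|^{2r}\leq\sum_{j=0}^r\binom{2r}{2j}D_jh^j\leq D_r(h+1)^r.\qedhere
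\]
\end{proof}

\begin{prop}\label{P:moment}
If $\chi\neq\chi_0$ and $h\leq p$, then
\[
  S_\chi(p,h,r)\leq D_r\,p\,h^r+(2r-1)p^{1/2}h^{2r}.
\]
\end{prop}

\begin{proof}
Let $d=\ord\chi$. Expanding the power expresses $S_\chi(p,h,r)$ as the sum of $\sum_x\chi(F(x))$ over all $(m_1,\dots,m_{2r})\in\{0,\dots,h-1\}^{2r}$, where
\[
  F(x)=\prod_{i\leq r}(x+m_i)\prod_{i>r}(x+m_i)^{d-1}.
\]
The expectation of $\prod_{i\leq r}\xi_{m_i}\prod_{i>r}\xi_{m_i}^{d-1}$ is $1$ if every root of $F$ has multiplicity divisible by $d$, and is $0$ otherwise. So the number of tuples for which $F$ is a $d$-th power equals $\E|\xi_0+\dots+\xi_{h-1}|^{2r}$, which is at most $D_rh^r$. Each of these tuples contributes at most $p$. By (\ref{E:weil}), each of the others contributes at most $(2r-1)p^{1/2}$ in absolute value.
\end{proof}

\subsection{A collection of progressions}\label{progressions}

As in \cite{MT}, put
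\[
  A(X)=1-\frac{2\pi^2}{9X}.
\]
The identity (\ref{E:identity}) in the next proof is equivalent to the decomposition, studied by Kaczorowski and Wiertelak \cite{KW}, of the error term for $\sum_{q\leq X}\phi(q)$.

\begin{lemma}\label{L:phi}
For $X\geq2$ we have
\[
  \Phi(X):=2\sum_{1\leq q\leq X}\phi(q)\left(\frac Xq-1\right)\geq\frac6{\pi^2}A(X)^2X^2.
\]
\end{lemma}

\begin{proof}
For every $y\geq0$ we have $2\sum_{1\leq m\leq y}(y-m)=y^2-\lfloor y\rfloor-\{y\}^2$. Using $\phi(q)=\sum_{dm=q}\mu(d)m$, and then $\sum_d\mu(d)d^{-2}=6/\pi^2$ and $\sum_d\mu(d)\lfloor X/d\rfloor=1$, we get
\begin{equation}\label{E:identity}
  \Phi(X)=2\sum_{d=1}^\infty\mu(d)\sum_{1\leq m\leq X/d}\left(\frac Xd-m\right)
  =\frac6{\pi^2}X^2-1-\sum_{d=1}^\infty\mu(d)\left\{\frac Xd\right\}^2.
\end{equation}
The last series is at most $\int_0^\infty\min(1,X^2/t^2)\,dt=2X$. As $8\pi^2/27<3$, it follows for $X\geq6$ that
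\[
  \Phi(X)\geq\frac6{\pi^2}X^2-2X-1\geq\frac6{\pi^2}X^2-\frac83X+\frac{8\pi^2}{27}=\frac6{\pi^2}A(X)^2X^2.
\]
For $2\leq X\leq6$, the term $q=1$ alone gives $\Phi(X)\geq2(X-1)$. This is enough, because the convex function $(6/\pi^2)(X-2\pi^2/9)^2$ is less than $2$ at $X=2$ and less than $96/\pi^2<10$ at $X=6$.
\end{proof}

The progressions in the next proof do the work of Burgess' intervals. The argument that small fractions remain distinct modulo $p$ is familiar from proofs of the Burgess inequality; compare \cite[Chapter 12]{IK} and \cite[\S2]{KPT}.

\begin{prop}\label{P:lower}
Let $X=H/h$, where $X\geq2$ and $2HX<p$. If $g(p)\geq H$, then
\[
  N(h)\geq\frac6{\pi^2}A(X)^2X^2h.
\]
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of pairs $(a,q)$ of coprime integers such that $1\leq|q|\leq X$ and the progression
\[
  a,\quad a+q,\quad\dots,\quad a+(h-1)q
\]
lies in $(0,H)$. Since $H$ and $X$ are less than $p$ and $g(p)\geq H$, the residue $aq^{-1}$ is barren for each such pair. If $(a,q)$ and $(a',q')$ give the same residue, then $p$ divides $aq'-a'q$. But $|aq'-a'q|<2HX<p$, so $aq'=a'q$. Both pairs are coprime and $a,a'>0$, so the pairs are equal. Thus $N(h)\geq|\mathcal P|$.

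Given $1\leq q\leq X$, put $m=\lceil H/q\rceil-h\geq0$. There are $m\phi(q)$ integers $a\in[1,mq]$ coprime to $q$. Each gives a pair in $\mathcal P$, because $a+(h-1)q\leq(\lceil H/q\rceil-1)q<H$. Reversing these progressions gives as many pairs with difference $-q$. Hence
\[
  |\mathcal P|\geq2\sum_{1\leq q\leq X}\phi(q)\left(\frac Hq-h\right)=h\,\Phi(X),
\]
and Lemma~\ref{L:phi} completes the proof.
\end{proof}

\subsection{The sieve}\label{sieve}

The following lemma is the sieve of \cite{COT} and \cite{MT}, written as a product.

\begin{lemma}\label{L:sieve}
There are real numbers $c_\chi$, for $\chi\neq\chi_0$, such that $\sum_\chi|c_\chi|\leq K-1$ and
\[
  \sum_{\chi\neq\chi_0}c_\chi\chi(n)\geq1
\]
whenever $n\in\F_p^*$ is not a primitive root.
\end{lemma}

\begin{proof}
For a prime $\ell\mid p-1$, let $u_\ell=\ell^{-1}\bigl(1+\sum_{\ord\chi=\ell}\chi\bigr)$ be the indicator function of the $\ell$-th powers in $\F_p^*$. If $n$ is not a primitive root, then $u_\ell(n)=1$ for some $\ell$. Therefore
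\[
  \Bigl(1-\sum_{i=1}^su_{p_i}\Bigr)\prod_{\ell\mid e}(1-u_\ell)
\]
is at most $0$ at $n$. Dividing by $\delta\prod_{\ell\mid e}(1-1/\ell)>0$, we see that the same is true of
\[
  \biggl(1-\frac1\delta\sum_{i=1}^s\frac1{p_i}\sum_{\ord\chi=p_i}\chi\biggr)
  \prod_{\ell\mid e}\biggl(1-\frac1{\ell-1}\sum_{\ord\chi=\ell}\chi\biggr).
\]
A non-empty product of characters of distinct prime orders is non-principal, so this expression multiplies out to $1-\sum_{\chi\neq\chi_0}c_\chi\chi$. There are $\ell-1$ characters of order $\ell$, whence
\[
  1+\sum_{\chi\neq\chi_0}|c_\chi|\leq\biggl(1+\frac1\delta\sum_{i=1}^s\Bigl(1-\frac1{p_i}\Bigr)\biggr)2^{\omega-s}=K.\qedhere
\]
\end{proof}

\begin{prop}\label{P:upper}
For all positive integers $h$ and $r$,
\[
  N(h)\,h^{2r}\leq(K-1)^{2r}\max_{\chi\neq\chi_0}S_\chi(p,h,r).
\]
\end{prop}

\begin{proof}
Let $x$ be barren, with multiplier $q$. Summing the inequality of Lemma~\ref{L:sieve} over $qx,\dots,q(x+h-1)$ gives
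\[
  h\leq\sum_{\chi\neq\chi_0}c_\chi\chi(q)T_\chi(x)\leq\sum_{\chi\neq\chi_0}|c_\chi|\,|T_\chi(x)|.
\]
The right side does not involve $q$. As a function of $x\in\F_p$, it is at least $h$ at $N(h)$ points. By Minkowski's inequality for the $\ell^{2r}$ norm,
\[
  N(h)^{\frac1{2r}}h\leq\sum_{\chi\neq\chi_0}|c_\chi|\,S_\chi(p,h,r)^{\frac1{2r}},
\]
and the result follows from $\sum_\chi|c_\chi|\leq K-1$.
\end{proof}

\section{Main theorem}\label{main}

Fix integers $r\geq1$ and $h\geq2$, and let $W=W(p,h,r)$ be any number such that
\begin{equation}\label{E:W}
  S_\chi(p,h,r)\leq Wp^{1/2}h^{2r}\qquad\text{for all }\chi\neq\chi_0.
\end{equation}
The second assertion below is \cite[Theorem 3]{MT}. It involves the function
\[
  B(X)=1+\frac{2\pi^2}{9X}+\frac1h+\frac{\pi^2}{3h}\frac{\log X}X.
\]

\begin{theorem}\label{T:3}
Take an odd prime $p$, with $K$ as in (\ref{E:K}) and $W$ as in (\ref{E:W}). Let $H$ be a real number with $H\geq2h$ and $2H^2<hp$, and write $X=H/h$. Then $g(p)<H$ provided that
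\begin{equation}\label{E:new}
  \frac{\pi^2}6(K-1)^{2r}hp^{1/2}W<A(X)^2H^2.
\end{equation}
In particular, $g(p)<H$ provided that
\begin{equation}\label{E:old}
  \frac{\pi^2}6\frac{B(X)^{2r-1}}{A(X)^{2r}}K^{2r}hp^{1/2}W<H^2.
\end{equation}
\end{theorem}

\begin{proof}
If $g(p)\geq H$, then Propositions~\ref{P:lower} and~\ref{P:upper} give
\[
  \frac6{\pi^2}A(X)^2\frac{H^2}h\leq N(h)\leq(K-1)^{2r}p^{1/2}W,
\]
contrary to (\ref{E:new}). Since $X\geq2$, we have $|A(X)|<1<B(X)$. Hence $A(X)^{2r}/B(X)^{2r-1}\leq A(X)^2$, and (\ref{E:old}) implies (\ref{E:new}).
\end{proof}

\section{Consequences of Theorem \ref{T:3}}\label{cons}

We begin with the case $r=1$ of Theorem~\ref{T:2}, which is a sieved form of Hua's bound.

\begin{lemma}\label{L:hua}
Every odd prime $p$ satisfies $g(p)<2Kp^{1/2}$.
\end{lemma}

\begin{proof}
Put $g=g(p)$ and $h=\lfloor g/2\rfloor$, so that $1\leq h<p$. Let $\chi\neq\chi_0$. The sum $\sum_x\chi(x+m)\overline\chi(x+n)$ is $p-1$ if $m\equiv n\pmod p$. Otherwise it is $-1$, since $(x+m)/(x+n)$ takes each value other than $1$ exactly once. Thus $S_\chi(p,h,1)=h(p-h)<hp$.

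The residues $1,\dots,g-h$ are barren, with $q=1$. Proposition~\ref{P:upper} now gives
\[
  \lfloor g^2/4\rfloor=h(g-h)\leq(K-1)^2p,
\]
and so $g^2<4(K-1)^2p+4<4K^2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By Lemma~\ref{L:hua} we may take $r\geq2$. Put
\[
  y=p^{\frac1{4r}},\qquad H=2rK^ry^{r+1},\qquad h=\lceil ry^2\rceil,
\]
and suppose that $g(p)\geq H$. Lemma~\ref{L:hua} shows that $H<2Kp^{1/2}=2Ky^{2r}$, that is,
\begin{equation}\label{E:y}
  y^{r-1}>rK^{r-1}.
\end{equation}
The inequality $r^{r+1}\geq8^{r-1}$ is obvious for $r\geq8$ and holds by inspection for $2\leq r\leq7$. Hence (\ref{E:y}) gives
\[
  ry^2>r^{\frac{r+1}{r-1}}K^2\geq8K^2\geq32.
\]
It follows that $2H^2<8K^2p<hp$ and that $h<\frac{33}{32}ry^2$. Using (\ref{E:y}) once more,
\[
  X=\frac Hh>\frac{64}{33}K^ry^{r-1}>\frac{64}{33}rK^{2r-1}\geq\frac{64}{33}\cdot16>31.
\]
So the conditions on $h$ and $H$ in Theorem~\ref{T:3} are met, and $A(X)^2>(1-2.2/31)^2>0.86$.

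We have $h<H\leq g(p)<p$, so Proposition~\ref{P:moment} applies. The arithmetic--geometric mean inequality gives $D_r\leq r^r$, whence $D_rp^{1/2}\leq(ry^2)^r\leq h^r$. We may therefore take $W=2r$ in (\ref{E:W}). The left side of (\ref{E:new}) is then less than
\[
  \frac{\pi^2}6K^{2r}\cdot\frac{33}{32}ry^2\cdot y^{2r}\cdot2r=\frac{11\pi^2}{128}H^2<0.85H^2<A(X)^2H^2.
\]
Theorem~\ref{T:3} yields $g(p)<H$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bagger}
G.~K. Bagger.
A note on least primitive roots.
Preprint, arXiv:2608.20431, 2026.

\bibitem{Burgess57}
D.~A. Burgess.
The distribution of quadratic residues and non-residues.
\emph{Mathematika}, 4:106--112, 1957.

\bibitem{Burgess62}
D.~A. Burgess.
On character sums and primitive roots.
\emph{Proc. London Math. Soc. (3)}, 12:179--192, 1962.

\bibitem{COT}
S.~D. Cohen, T. Oliveira e Silva, and T. Trudgian.
On Grosswald's conjecture on primitive roots.
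\emph{Acta Arith.}, 172:263--270, 2016.

\bibitem{Hoeffding}
W. Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Hua}
L.-K. Hua.
On the least primitive root of a prime.
\emph{Bull. Amer. Math. Soc.}, 48:726--730, 1942.

\bibitem{IK}
H. Iwaniec and E. Kowalski.
\emph{Analytic Number Theory}.
Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

\bibitem{KW}
J. Kaczorowski and K. Wiertelak.
Oscillations of the remainder term related to the Euler totient function.
\emph{J. Number Theory}, 130:2683--2700, 2010.

\bibitem{KPT}
B. Kerr, J. Punch, and T. Trudgian.
Burgess' bounds with prime moduli.
Preprint, arXiv:2611.08816, 2026.

\bibitem{Lamzouri}
Y. Lamzouri.
The distribution of short character sums.
\emph{Math. Proc. Cambridge Philos. Soc.}, 155:207--218, 2013.

\bibitem{MT}
K.~J. McGown and T. Trudgian.
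Explicit upper bounds on the least primitive root.
\emph{Proc. Amer. Math. Soc.}, 148:1049--1061, 2020.
Results are numbered as in arXiv:1904.12373.

\bibitem{OAI}
OpenAI.
The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.
Preprint, 2026.

\bibitem{Trevino}
E. Trevi\~no.
The least $k$-th power non-residue.
\emph{J. Number Theory}, 149:201--224, 2015.

\end{thebibliography}

\end{document}
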